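\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathrm K}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathrm E}
\newcommand{\M}{\mathrm M}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\bGL}{\mathbf{GL}}
\newcommand{\bSL}{\mathbf{SL}}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
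\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ov}{\overline}

\begin{document}

\title[$\SK_1$ with arbitrary coefficients]{$\SK_1$ of a $p$-adic group ring\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine $\SK_1(R[G])$ for every finite group $G$ and every commutative ring $R$ that is henselian along $p$, and so for every $p$-adically complete $R$. Chinburg, Pappas and Taylor treated Noetherian normal domains in which $p$ is prime, which have a lift of Frobenius, and which satisfy two further conditions. We remove all of these hypotheses. For $p$-groups it is enough that $p$ lie in the Jacobson radical of $R$; for general $G$ it is not. We also prove Taylor's fixed point theorem for determinants with no restriction on ramification, as conjectured by Izychev and Venjakob.
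\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $R$ a commutative ring. If $R$ is torsion free, the reduced norm defines a homomorphism
\[
\Det:\K_1(R[G])\longrightarrow Z\big((R\otimes\Q)[G]\big)^\times ,
\]
where $Z$ denotes the centre. Its kernel is $\SK_1(R[G])$. For a domain with fraction field $N$, this is the kernel of the map to $\K_1(N^c[G])$, with $N^c$ an algebraic closure of $N$. In Section \ref{s2} we extend the definition to rings with torsion. In every case $\SK_1(R[G])$ turns out to consist of the classes that vanish locally for the \'etale topology of $\operatorname{Spec}R$ (Proposition \ref{local}).

Let $G$ act by conjugation on the set $G_r$ of its $p$-regular elements. Write $\ov H_2(G,R[G_r])$ for the quotient of $H_2(G,R[G_r])$ by the images of the groups $H_2(A,R[A_r])$, where $A$ runs over the abelian subgroups of $G$. Define $\ov H_2(G,\Z)$ in the same way. Oliver computed $\SK_1(R[G])$ when $R$ is the ring of integers of a finite extension of $\Q_p$ \cite[Ch.~12]{O}. Chinburg, Pappas and Taylor \cite[Theorem 1.7]{CPT2} extended his formula to higher dimension. They proved that
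\begin{equation}\label{cpt}
\SK_1(R[G])\cong \ov H_2(G,R[G_r])_\Psi ,\qquad \Psi(ag)=F(a)g^p,
\end{equation}
where the subscript denotes coinvariants, under the following hypotheses:
\begin{enumerate}
\item[(i)] $R$ is a $p$-adically complete Noetherian normal domain of characteristic zero and finite Krull dimension;
\item[(ii)] $R$ has a lift of Frobenius $F$, and $R/(1-F)R$ is torsion free;
\item[(iii)] $pR$ is a prime ideal;
\item[(iv)] $\SK_1(R\otimes_{\Z_p}W(k))=1$ for each finite field $k$ of characteristic $p$.
\end{enumerate}
Here $W$ denotes $p$-typical Witt vectors. The lift $F$ enters both the formula and the group logarithm used to prove it. The hypotheses exclude ramified coefficients and semistable rings such as the completion of $\Z_p[x,y]/(xy-p)$.

Our first result allows us to pass to characteristic $p$, where Frobenius is always available.

\begin{theorem}\label{rigid}
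For every henselian pair $(R,I)$, the reduction map
\[
\SK_1(R[G])\longrightarrow\SK_1((R/I)[G])
\]
is an isomorphism, and $\K_2(R[G])\to\K_2((R/I)[G])$ is surjective.
\end{theorem}

For $p$-adically complete Noetherian domains of characteristic zero and $I=p^nR$ with $p^n>2$, the injectivity and the assertion about $\K_2$ are Theorems 1.5 and 1.3 of \cite{CPT2}.

Put $\ov R=R/pR$. We call $R$ \emph{henselian along $p$} if $(R,pR)$ is a henselian pair. This holds for all $p$-adically complete rings and for all henselian local rings of residue characteristic $p$. Let $J$ be the radical of $\F_p[G]$, and write
\[
\F_p[G]/J=\prod\nolimits_i\M_{n_i}(k_i)
\]
with finite fields $k_i$. The finite $p$-group $M_G=\ov H_2(G,\Z_p[G_r])$ has an automorphism $\psi$, induced by $g\mapsto g^p$ on $G_r$. With $F$ the Frobenius of the Witt vectors, set
\[
\cH_G(\ov R)=\big(M_G\otimes_{\Z_p}W(\ov R)\big)_\Psi,\qquad \Psi=\psi\otimes F .
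\]
Our main result is:

\begin{theorem}\label{main}
Let $G$ be any finite group and let $R$ be any commutative ring that is henselian along $p$. There is an isomorphism, natural in $R$,
\[
\SK_1(R[G])\cong\cH_G(\ov R)\oplus\bigoplus\nolimits_i\SK_1(\ov R\otimes_{\F_p}k_i).
\]
The inclusion of the summand $\cH_G(\ov R)$ is also natural in $G$.
\end{theorem}

Under (i)--(iv) the right-hand side is that of \eqref{cpt}; see the Appendix. To make it explicit, let $g_j$ represent the orbits of $\psi$ on the $p$-regular conjugacy classes, and let $G_j$ be the centralizer of $g_j$. Let $\ell_j$ be the length of the orbit, and choose $h_j\in G$ with $h_jg_j^{p^{\ell_j}}h_j^{-1}=g_j$. Then $h_j$ normalizes $G_j$.

\begin{corollary}\label{explicit}
If $R$ is semilocal and henselian along $p$, then
\[
\SK_1(R[G])\cong\bigoplus\nolimits_j\operatorname{coker}\Big(1-h_{j*}\otimes F^{\ell_j}\ \text{ on }\ \ov H_2(G_j,\Z)\otimes W(\ov R)\Big).
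\]
\end{corollary}

The method also describes the image of $\Det$.

\begin{theorem}\label{det}
There is a smooth affine commutative group scheme $\bD$ over $\Z$, depending only on $G$, such that
\[
\Det(\K_1(R[G]))=\Det(R[G]^\times)=\bD(R)
\]
for every torsion free $R$ that is henselian along $p$. If a group $\Gamma$ acts on a torsion free commutative ring $S$, and $S^\Gamma$ is henselian along $p$, then
\[
\Det(\K_1(S[G]))^\Gamma=\Det(S^\Gamma[G]^\times).
\]
\end{theorem}

In particular $\Det(\cO_{L'}[G]^\times)^{\mathrm{Gal}(L'/L)}=\Det(\cO_L[G]^\times)$ for every Galois extension $L'/L$ of $p$-adic fields. Taylor \cite{T} proved this for tame extensions, and \cite[Theorem 1.5]{CPT1} is a version for rings with lifts of Frobenius. The ramified case was examined by Snaith \cite{Sn}. Theorem \ref{det} proves Conjecture 2.3 of Izychev and Venjakob \cite{IV}.

Finally we ask how far the henselian hypothesis can be weakened. Theorem \ref{main} always applies to $\ov R$, so the question concerns the map
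\[
\rho_R:\SK_1(R[G])\longrightarrow\SK_1(\ov R[G]).
\]

\begin{theorem}\label{nonhens}
{\rm(a)} For every commutative ring $R$, the image of $\rho_R$ contains $\cH_G(\ov R)$.

{\rm(b)} The following conditions on $G$ are equivalent:
\begin{enumerate}
\item $\SK_1(N[G])=1$ for every field $N$ of characteristic zero;
\item $\rho_R$ is injective whenever $p$ lies in the Jacobson radical of $R$;
\item $\rho_R$ is injective for every discrete valuation ring $R$ with uniformizer $p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{radical}
Let $R$ be any commutative ring whose Jacobson radical contains $p$.

{\rm(a)} If $G$ is a $p$-group, then
\[
\SK_1(R[G])\cong\SK_1(R)\oplus\Big(\ov H_2(G,\Z)\otimes\frac{W(\ov R)}{(1-F)W(\ov R)}\Big).
\]

{\rm(b)} If $R$ is semilocal and all rational Schur indices of $G$ are squarefree, then $\SK_1(R[G])\cong\cH_G(\ov R)$.

{\rm(c)} If a rational Schur index of $G$ is divisible by $4$ and $p\nmid|G|$, then the formula of Theorem \ref{main} fails for some discrete valuation ring with uniformizer $p$.
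\end{corollary}

The proof of Theorem \ref{main} has three steps. In Section \ref{s2} we show that the closure of $\ker\Det$ in the unit group scheme of $\Z[G]$ is smooth. In Section \ref{s3} we present the unipotent part of $\K_1$ in characteristic $p$ as the cokernel of a homomorphism of Witt group schemes. It follows that the corresponding part of $\SK_1$ is $H^1_{\text{\'et}}(\ov R,B)$ for a finite Galois module $B$. Such a module is determined by finite fields, and in Section \ref{s4} we identify it from Oliver's theorem for $W(k)$. We use that theorem and do not reprove it. We do not use \eqref{cpt} for any other ring, and we do not compare our isomorphism with the explicit map of \cite{CPT2}.

Several ingredients have antecedents. Proposition \ref{smooth} is a geometric form of the approximation by commutators in \cite[Theorem 2.4]{CPT2}. Hazrat \cite{H} used smoothness of the norm one group to prove rigidity for Azumaya algebras. For a $p$-group, Garc\'ia-Rodr\'iguez, Jaikin-Zapirain and Jezernik \cite{GJJ} related Oliver's theorem to the points over finite fields of the derived group of the algebraic group $1+J$. The covering with group $B$ is close in spirit to Kamgarpour's true commutator \cite{K}.

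\section{General results for $\SK_1$}\label{s2}

\subsection{Preliminaries}

Let $I$ be an ideal of a ring $\Lambda$, contained in the Jacobson radical. The kernel of $\K_1(\Lambda)\to\K_1(\Lambda/I)$ is the image of $\K_1(\Lambda,I)=\GL(\Lambda,I)/\E(\Lambda,I)$. The latter group injects into $\K_1(\Lambda)$ if $\Lambda\to\Lambda/I$ splits. We have $[\GL(\Lambda),\GL(\Lambda,I)]=\E(\Lambda,I)$. By a theorem of Vaserstein (see \cite[Theorem 2.1]{Sw} or \cite[Theorem 1.15]{O}),
\begin{equation}\label{vas}
\K_1(\Lambda,I)=(1+I)\big/\big\langle(1+ab)(1+ba)^{-1}: a\in\Lambda,\ b\in I\big\rangle .
\end{equation}

If $(R,I)$ is a henselian pair and $X$ is a smooth affine $R$-scheme, then $X(R)\to X(R/I)$ is surjective \cite[Tags 07M7, 09XI]{St}. We write
\[
\varepsilon(t)=\exp\Big(\sum\nolimits_{i\ge0}t^{p^i}/p^i\Big)\in1+t+t^2\Z_{(p)}[[t]]
\]
for the Artin--Hasse series, and $C$ for a set of representatives of the conjugacy classes of $G$.

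\subsection{The groups $\bSL_n$}

Let $\bGL_n$ be the smooth affine $\Z$-group scheme $R\mapsto\GL_n(R[G])$. Let $\bSL_n$ be the schematic closure in $\bGL_n$ of the kernel of $\Det$ on $\bGL_{n,\Q}$. It is a flat closed subgroup scheme. Its generic fibre is a form of $\prod_\chi\mathrm{SL}_{n\chi(1)}$, where $\chi$ runs over the irreducible characters, and has dimension $d_n=n^2|G|-|C|$.

For torsion free $R$, the group $\bSL_n(R)$ is the kernel of $\Det$. By the universal cases, $\bSL_n(R)$ contains all commutators and all elementary matrices, for every $R$.

\begin{lemma}\label{stable}
We have $\bGL_n\cap\bSL_{n+1}=\bSL_n$.
\end{lemma}

\begin{proof}
The generic fibres agree, so it suffices to show that the left side is flat. Consider the open subscheme of $\bGL_{n+1}$ where the upper left $n\times n$ block is invertible. Its points factor uniquely as
\[
l_-\cdot\operatorname{diag}(x,1)\cdot\operatorname{diag}(u^{-1},1,\dots,1,u)\cdot l_+ ,
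\]
with $x\in\bGL_n$, $u\in\bGL_1$, and $l_\pm$ block unipotent. All factors but the second lie in $\bSL_{n+1}$. So the product of $\bGL_n\cap\bSL_{n+1}$ with a faithfully flat $\Z$-scheme is open in $\bSL_{n+1}$, and hence flat.
\end{proof}

For any commutative $R$ we now define
\[
\SK_1(R[G])=\Big(\bigcup\nolimits_n\bSL_n(R)\Big)\Big/\E(R[G])\subset\K_1(R[G]).
\]
This is functorial in $R$ and $G$, and it agrees with the earlier definition for torsion free $R$. By Lemma \ref{stable}, a point of $\bGL_n(R)$ has class in $\SK_1(R[G])$ if and only if it lies in $\bSL_n(R)$.

\subsection{Smoothness}

The next lemma takes the place of the group logarithm.

\begin{lemma}\label{key}
Let $A$ be a local $\Z_p$-algebra, finite and free over $\Z_p$, and let $a_c$ $(c\in C)$ lie in its maximal ideal. If $\Det\big(\prod_{c}\varepsilon(a_cc)\big)=1$, then every $a_c$ is zero.
\end{lemma}

\begin{proof}
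Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ containing the $|G|$-th roots of unity. For each character $\chi$ we have
\begin{equation}\label{eig}
\prod\nolimits_{c}\prod\nolimits_\zeta\varepsilon(a_c\zeta)=1\quad\text{in }A\otimes_{\Z_p}\cO,
\end{equation}
where $\zeta$ runs over the eigenvalues of $c$ in a representation with character $\chi$. The $a_c$ are topologically nilpotent, so we may take logarithms in $A\otimes\cO[1/p]$. This gives
\[
\sum\nolimits_c\sum\nolimits_{i\ge0}p^{-i}a_c^{p^i}\chi(c^{p^i})=0 .
\]
By linearity the same holds for every class function $\chi$.

Suppose that $a_c\ne0$ for some $c\notin G_r$. Among such elements choose $c_0$ so that the $p$-part of its order is maximal, and let $\chi$ be the characteristic function of its class. If $c^{p^i}$ is conjugate to $c_0$ with $i\ge1$, the order of $c$ has larger $p$-part, so $a_c=0$. The sum therefore reduces to $a_{c_0}=0$, a contradiction.

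Thus only $p$-regular classes occur. Let $\fa$ be the ideal generated by the $a_c$. Reducing \eqref{eig} modulo $\fa^2$ gives $\sum_ca_c\chi(c)=0$ in $(\fa/\fa^2)\otimes\cO$. By Brauer's theory, every $\cO$-valued class function on $G_r$ is the restriction of an $\cO$-linear combination of characters \cite[\S\S16.1, 18.2]{Se}. Hence each $a_c$ lies in $\fa^2$, and $\fa=0$ by Nakayama's lemma.
\end{proof}

Let $e_{ij}$ be the matrix units. The $|C|$ matrices $ce_{11}$ and the $d_n$ matrices
\[
ge_{ij}\ \ (i\ne j),\qquad g(e_{ii}-e_{11})\ \ (i>1),\qquad (g-c)e_{11}\ \ (g\notin C)
\]
form a basis of $\M_n(\Z[G])$. In the last family, $c\in C$ is the conjugate of $g$. These $d_n$ matrices are the derivatives at $y=0$ of the curves
\[
1+yge_{ij},\qquad \operatorname{diag}\big((1+yg)^{-1},1,\dots,1+yg,\dots,1\big),\qquad (1+yg)(1+yc)^{-1}.
\]
The curves are defined where $1-(-y)^{|G|}$ is invertible, and they lie in $\bSL_n$. Multiplying them in a fixed order, each with its own parameter, gives a morphism
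\[
\gamma:Y\longrightarrow\bSL_n,
\]
where $Y$ is an open neighbourhood of the zero section of $\mathbb A^{d_n}_\Z$.

Suppose the coordinates of $y\in Y(R)$ lie in an ideal $I$ contained in the radical of $R$. Then
\begin{equation}\label{gammaE}
\gamma(y)\in\E(R[G],I[G]).
\end{equation}
For curves of the second kind this is Whitehead's lemma. For those of the third kind, $(1+yg)(1+yc)^{-1}$ is the commutator of an element of $G$ with $1+yc$.

\begin{proposition}\label{smooth}
The group scheme $\bSL_n$ is smooth over $\Z$, and $\gamma$ is \'etale along the zero section.
\end{proposition}

\begin{proof}
Fix a prime $p$ and complete at the identity of the fibre at $p$. Put $x(a)=\prod_c\varepsilon(a_cc)\in\bGL_1\subset\bGL_n$. By the choice of basis, the completed local ring of $\bGL_n$ is $\Z_p[[a,y]]$, with universal point $x(a)\gamma(y)$. This point lies in $\bSL_n$ exactly where $x(a)$ does. So the completed local ring of $\bSL_n$ is $A[[y]]$ for a quotient $A$ of $\Z_p[[a]]$.

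The ring $A[[y]]$ is flat over $\Z_p$ and has dimension $d_n+1$. Hence $A$ is flat of dimension one, and so is finite and free over $\Z_p$. Since $\Det(x(a))=1$ over $A$, Lemma \ref{key} gives $A=\Z_p$.

Thus $\gamma$ is \'etale at every closed point of the zero section. In particular every fibre of $\bSL_n$ is smooth at the identity, hence smooth. As $\bSL_n$ is flat, it is smooth.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}

Since $\bSL_n$ is smooth and affine, the map on $\SK_1$ is surjective.

Let $x\in\bSL_n(R)$ be congruent to $1$ modulo $I$. Shrink $Y$ to an affine neighbourhood of the zero section on which $\gamma$ is \'etale. The fibre of $\gamma$ over $x$ is an affine \'etale $R$-scheme with the point $0$ over $R/I$. This point lifts, so $x\in\E(R[G],I[G])$ by \eqref{gammaE}.

A class in the kernel of the map on $\SK_1$ is represented by such an $x$, because $\E(R[G])\to\E((R/I)[G])$ is onto. This proves injectivity. We have also shown that
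\[
\GL(R[G],I[G])\cap\E(R[G])=\E(R[G],I[G]).
\]
So $\K_1(R[G],I[G])$ injects into $\K_1(R[G])$, and the long exact sequence gives the surjectivity on $\K_2$. \qed

\section{Coefficients of characteristic $p$}\label{s3}

In this section $R$ is an $\F_p$-algebra, and group schemes are over $\F_p$.

\subsection{The unipotent part}

By Wedderburn's theorem, $\F_p[G]=\Sigma\oplus J$ for a subalgebra $\Sigma\cong\prod_i\M_{n_i}(k_i)$. Hence
\[
\K_1(R[G])=\cK(R)\oplus\bigoplus\nolimits_i\K_1(R\otimes k_i),\qquad \cK(R)=\K_1(R[G],R\otimes J).
\]
Put $\cS(R)=\cK(R)\cap\SK_1(R[G])$.

Correspondingly $\bGL_n=\bU_n\rtimes\bL_n$, where $\bU_n(R)=1+\M_n(R\otimes J)$ and $\bL_n(R)=\prod_i\GL_{nn_i}(R\otimes k_i)$. Let $\bL_n'\subset\bL_n$ be the product of the special linear groups, and put $\bU_n'=\bU_n\cap\bSL_n$. We drop the index when $n=1$.

\begin{lemma}\label{split}
Over $\F_p$ we have $\bSL_n=\bU'_n\rtimes\bL'_n$. Consequently
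\[
\SK_1(R[G])=\cS(R)\oplus\bigoplus\nolimits_i\SK_1(R\otimes k_i).
\]
\end{lemma}

\begin{proof}
The group $\bL_n'$ is smooth and its geometric points are products of commutators, so it lies in $\bSL_n$. It remains to show that $\bSL_n$ projects into $\bL'_n$.

As $\bSL_n$ is smooth, we may check this on a point $x$ over a finite field $k$, and we may lift $x$ to $\bSL_n(W(k))$. The lift has determinant $1$ in every representation of $G$ in characteristic zero. The decomposition map is surjective \cite[\S16.1]{Se}. So $x$ has determinant $1$ on every simple $\ov\F_p[G]$-module, as required.
\end{proof}

\subsection{A lemma on Witt vectors}

Write $[a]$ for Teichm\"uller representatives and $V$ for the Verschiebung.

\begin{lemma}\label{witt}
Let $\Omega$ be a finite subset of $\N^n\setminus p\N^n$, and let $m\ge1$. Define
\[
u:\mathbb A^n\longrightarrow W_m^\Omega,\qquad u(x)=([x^\alpha])_{\alpha\in\Omega}.
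\]
If $k$ is a sufficiently large finite field of characteristic $p$, then for every $k$-algebra $R$ the set $u(R^n)$ generates the additive group $W_m(R)^\Omega$.
\end{lemma}

\begin{proof}
Let $b$ bound the entries of the elements of $\Omega$. Let $q=|k|=p^\ell$ satisfy $q-1>b\sqrt q$ and $q-1>bp^{m-1}$. Denote by $H$ the additive span of $u(R^n)$. Since $u$ is multiplicative, $H$ is a module over the additive span $H_0\subset W_m(k)^\Omega$ of $u((k^\times)^n)$.

We first show that $H_0=W_m(k)^\Omega$. It suffices to prove this modulo $p$. If it fails there, some nonzero $(c_\alpha)\in k^\Omega$ satisfies
\[
\sum\nolimits_\alpha\mathrm{Tr}_{k/\F_p}(c_\alpha\lambda^\alpha)=\sum\nolimits_{\alpha}\sum\nolimits_{j\in\Z/\ell}c_\alpha^{p^j}\lambda^{p^j\alpha}=0
\]
for all $\lambda\in(k^\times)^n$. But the characters $\lambda\mapsto\lambda^{p^j\alpha}$ are distinct. Indeed, a coincidence gives $p^i\alpha\equiv\beta\pmod{q-1}$ with $\alpha,\beta\in\Omega$ and $0\le i\le\ell/2$, after exchanging the two if necessary. By the choice of $q$ this is an equality, so $i=0$ and $\alpha=\beta$. Linear independence of characters now gives a contradiction.

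It follows that $H=\prod_\alpha H_\alpha$ for $W_m(k)$-submodules $H_\alpha\subset W_m(R)$. Each $H_\alpha$ contains $[a]^e$ for all $a\in R$, where $e$ is an entry of $\alpha$ prime to $p$.

The ring $W_m(\F_p[T])$ embeds in $W_m(\F_p[T^{1/p^\infty}])=(\Z/p^m)[T^{1/p^\infty}]$. Its image is the graded subring spanned by the elements $V^i[T^j]=p^iT^{j/p^i}$. In this ring
\[
[1+T]^e=\big(1+T^{1/p^{m-1}}\big)^{ep^{m-1}}=\sum\nolimits_w\tau_w(T),
\]
where $\tau_w$ is homogeneous of degree $w\in p^{1-m}\Z\cap[0,e]$. For $0\le i<m$, the coefficient $\binom{ep^{m-1}}{p^{m-1-i}}$ of $T^{1/p^i}$ has valuation exactly $i$. So $\tau_{1/p^i}$ is a unit multiple of $V^i[T]$.

For $\lambda\in k^\times$ and $a\in R$ we have $\tau_w(\lambda a)=[\lambda^w]\tau_w(a)$. The characters $\lambda\mapsto\lambda^w$ are distinct, again by the choice of $q$. Hence $H_\alpha$ contains
\[
\sum\nolimits_{\lambda\in k^\times}[\lambda^{-1/p^i}]\,[1+\lambda a]^e=(q-1)\,\tau_{1/p^i}(a).
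\]
So $H_\alpha$ contains every $V^i[a]$, and these elements generate $W_m(R)$.
\end{proof}

\subsection{A presentation of $\cK$}

Choose $m\ge1$ with $J^{p^m}=0$. Choose a basis $b_1,\dots,b_r$ of $J$ adapted to the powers of $J$, ordered by increasing depth. For $b\in J$, the Artin--Hasse map
\[
w=(w_0,\dots,w_{m-1})\longmapsto\varepsilon(w,b)=\prod\nolimits_i\varepsilon(w_ib^{p^i})
\]
is a homomorphism $W_m\to\bU$. Put $\bP=W_m^r$, and define a morphism of schemes
\[
e:\bP\longrightarrow\bU,\qquad e(w^{(1)},\dots,w^{(r)})=\prod\nolimits_j\varepsilon(w^{(j)},b_j).
\]
Working modulo successive powers of $J$, one sees that each element of $\bU(R)$ is uniquely a product $\prod_j\varepsilon(a_jb_j)$ with $a_j\in R$. So $e$ has a section $s:\bU\to\bP$ with $s(1)=0$. Since $\cK(R)$ is abelian, $e$ induces a surjective \emph{homomorphism}
\[
\pi:\bP(R)\longrightarrow\cK(R).
\]

\begin{lemma}\label{unip}
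If $k$ is a finite field, any ring homomorphism $\F_p[G]\to\M_t(k)$ induces the trivial map $\cK(R)\to\K_1(R\otimes k)$.
\end{lemma}

\begin{proof}
The classes of the $\varepsilon(a_jb_j)$ generate $\cK(R)$. The image of $b_j$ is nilpotent, hence conjugate to a strictly triangular matrix.
\end{proof}

\begin{proposition}\label{present}
There are a finite power $\bQ$ of $W_m$ and a homomorphism of group schemes $h:\bQ\to\bP$ such that
\[
\bQ(R)\xrightarrow{\ h\ }\bP(R)\xrightarrow{\ \pi\ }\cK(R)\longrightarrow0
\]
is exact for every $\F_p$-algebra $R$.
\end{proposition}

\begin{proof}
Consider the following elements of $\ker\pi$:
\[
w-s(e(w)),\qquad s(vv')-s(v)-s(v'),\qquad s(1+ab)-s(1+ba).
\]
Here $w\in\bP(R)$, $v,v'\in\bU(R)$, $a\in R[G]$ and $b\in R\otimes J$. Let $P_0$ be the subgroup they generate. By \eqref{vas} and the last two families, $s$ induces a homomorphism $\cK(R)\to\bP(R)/P_0$. By the first family, its composite with $\pi$ is the quotient map. So $P_0=\ker\pi$.

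Each family is parametrized by an affine space and vanishes at the origin. Adding the three parametrizations gives a morphism $f:\mathbb A^n\to\bP$, with $f(0)=0$, whose values on $R^n$ generate $\ker\pi$ for every $R$.

The $r$ components of $f$ lie in $W_m(\F_p[x_1,\dots,x_n])$ and vanish at $0$. So they are integral combinations of elements $V^i[x^\beta]$ with $\beta\neq0$. Such an element equals $V^iF^j[x^\alpha]$, where $\beta=p^j\alpha$ and $\alpha\notin p\N^n$. Now $V$ and $F$ are endomorphisms of the $\F_p$-group scheme $W_m$. Hence $f=h\circ u$, with $u$ as in Lemma \ref{witt} and $h:\bQ=W_m^\Omega\to\bP$ a homomorphism. By that lemma, our sequence is exact for all algebras over a large finite field $k$.

Choose such a $k$ of degree $\ell$ prime to $p$, and put $R'=R\otimes k$. The map $\cK(R)\to\cK(R')$ followed by the transfer is multiplication by $\ell$. As $p^m$ kills $\cK(R)$, this map is injective. So the kernel of $\pi$ on $\bP(R)$ is $\bP(R)\cap h(\bQ(R'))$. If $w=h(z)$ lies in this intersection, then $\ell w=h(\mathrm{Tr}_{R'/R}z)$, and so $w\in h(\bQ(R))$.
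\end{proof}

\section{Henselian coefficient rings}\label{s4}

All cohomology groups of rings in this section are \'etale. A smooth connected unipotent group over $\F_p$ is an iterated extension of copies of $\mathbb G_a$ \cite[15.5]{B}. So its torsors over affine schemes are trivial, and if it is commutative, its higher cohomology on affine schemes vanishes.

\subsection{The functor $\cH_G$}

The result of Oliver that we need is the following.

\begin{theorem}[{\cite[Theorem 12.10]{O}}]\label{oliver}
For finite fields $k$ of characteristic $p$ there is an isomorphism, natural in $k$ and $G$,
\[
\SK_1(W(k)[G])\cong\ov H_2(G,W(k)[G_r])_\Psi=\cH_G(k).
\]
\end{theorem}

Oliver's map is given by an explicit formula, which is recalled in \cite[\S6.5]{CPT2}. It is natural in $k$ because every homomorphism $W(k)\to W(k')$ commutes with Frobenius.

\begin{lemma}\label{lang}
Let $\cB_G$ be the finite \'etale $\F_p$-group scheme whose geometric points are $(M_G\otimes W(\ov\F_p))^\Psi$. For $\F_p$-algebras $R$ there is a natural isomorphism $\cH_G(R)\cong H^1(R,\cB_G)$.
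\end{lemma}

\begin{proof}
Suppose that $p^t$ kills $M_G$. Then $\Psi^t$ kills the image of $M_G\otimes V^tW(R)$, so $\cH_G(R)=(M_G\otimes W_t(R))_\Psi$. Thus $\cH_G$ commutes with filtered colimits. The Frobenius of $R$ acts on $\cH_G(R)$ as the automorphism $\psi^{-1}\otimes1$. Hence $\cH_G(R)$ does not change when $R$ is replaced by its perfection. The same is true of $H^1(R,\cB_G)$, so we may assume that $R$ is perfect.

Write $M_G=\bigoplus\Z/p^{t_j}$ and put $\mathbf M=\prod W_{t_j}$. On perfect rings, $M_G\otimes W(R)=\mathbf M(R)$. Since $p=VF$, the map $\psi\otimes1$ comes from an endomorphism of the group scheme $\mathbf M$. So $\Psi$ comes from an endomorphism with zero differential. Therefore $1-\Psi$ is an \'etale isogeny of $\mathbf M$ with kernel $\cB_G$. The lemma follows from $H^1(R,\mathbf M)=0$.
\end{proof}

For a finite field $k$ we have $\cS(k)=\SK_1(k[G])$ by Lemma \ref{split}. So Theorems \ref{rigid} and \ref{oliver} give an isomorphism
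\begin{equation}\label{finite}
\cS(k)\cong H^1(k,\cB_G),
\end{equation}
natural in $k$ and $G$. Passing to the colimit over $k$ gives $\cS(\ov\F_p)=0$. By Theorem \ref{rigid}, this is equivalent to the vanishing of $\SK_1(W(\ov\F_p)[G])$ proved in \cite{IV}.

\subsection{The module $B_G$}

\begin{proposition}\label{torsor}
There is a finite commutative \'etale $\F_p$-group scheme $B_G$ such that $\cS(R)\cong H^1(R,B_G)$, naturally in the $\F_p$-algebra $R$. Moreover $\bU'$ is smooth and connected.
\end{proposition}

\begin{proof}
Let $\bP'=e^{-1}(\bU')$, a closed subscheme of $\bP$. Its $R$-points are $\pi^{-1}(\cS(R))$, so it is a subgroup scheme. Proposition \ref{present} gives exact sequences
\[
\bQ(R)\xrightarrow{\ h\ }\bP'(R)\longrightarrow\cS(R)\longrightarrow0 .
\]
Let $\bN$ be the kernel of $h$.

First take $R=\F_p[\delta]/(\delta^2)$. The sequence is then the direct sum of the one for $\F_p$ and the one defining the cokernel of $\Lie\,\bQ\to\Lie\,\bP'$. By Theorem \ref{rigid} and Lemma \ref{split}, the map $\cS(R)\to\cS(\F_p)$ is an isomorphism. So this cokernel is zero, and
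\[
\dim\Lie\,\bN+\dim\Lie\,\bP'=\dim\bQ\le\dim\bN+\dim\bP'.
\]
Therefore $\bN$ and $\bP'$ are smooth.

Next, $\cS(\ov\F_p)=0$ shows that $h:\bQ\to\bP'$ is surjective. Hence $h$ is a smooth surjection and $\bP'$ is connected. The cohomology sequence of $0\to\bN\to\bQ\to\bP'\to0$ now gives
\[
\cS(R)=H^1(R,\bN)=H^1(R,\bN/\bN^0).
\]
Here we use that $\bQ$ and the identity component $\bN^0$ are smooth, connected and unipotent. Put $B_G=\bN/\bN^0$.

Finally, $\bU'$ is smooth by Lemma \ref{split}. It is connected because $e$ maps $\bP'$ onto it.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{rigid} we may replace $R$ by $\ov R$. By Lemmas \ref{split} and \ref{lang} and Proposition \ref{torsor}, it then suffices to show that $B_G\cong\cB_G$.

Let $k$ be a finite field over which both group schemes are constant. Evaluation at the Frobenius of $k$ identifies $H^1(k,B_G)$ with $B_G(k)$, compatibly with $\mathrm{Gal}(k/\F_p)$, and likewise for $\cB_G$. So \eqref{finite} gives a Galois equivariant isomorphism $B_G(k)\cong\cB_G(k)$. This is an isomorphism of group schemes
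\[
\theta_{G,k}:B_G\xrightarrow{\ \sim\ }\cB_G .
\]

It remains to arrange naturality in $G$. By Lemma \ref{unip}, a homomorphism $G\to G'$ carries the functor $\cS$ of $G$ into that of $G'$. We obtain a natural map $\tau:H^1(-,B_G)\to H^1(-,B_{G'})$. We claim that it is induced by a unique homomorphism $B_G\to B_{G'}$.

Every $B_G$-torsor over an affine $\F_p$-scheme is a pullback of the torsor $\widetilde\bP=\bQ/\bN^0\to\bP'$. The image of this torsor under $\tau$ becomes trivial on $\widetilde\bP$, so it is given by a \v Cech cocycle $\widetilde\bP\times B_G\to B_{G'}$. As $\widetilde\bP$ is geometrically connected, the cocycle factors through a homomorphism $B_G\to B_{G'}$, and this induces $\tau$. Uniqueness follows by evaluating on a large finite field.

Thus $G\mapsto B_G$ is a functor. The maps $\theta_{G,k}$ commute with $G\to G'$ as soon as $k$ splits the four group schemes involved. There are countably many finite groups up to isomorphism, and finitely many possibilities for each $\theta_{G,k}$. So we can choose a subsequence of the fields $\F_{p^{n!}}$ along which every $\theta_{G,k}$ is eventually constant. The limiting isomorphisms are natural in $G$. \qed

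\subsection{Proof of Theorem \ref{det}}

Over $\Z$, the quotient of a group scheme of finite type by a flat closed subgroup is a scheme \cite[Th\'eor\`eme 4.C]{A}. A separated flat group scheme of finite type with affine generic fibre is affine \cite[Proposition 2.3.1]{A}. Hence $\bD=\bGL_1/\bSL_1$ is a smooth affine commutative $\Z$-group scheme. Its generic fibre is the torus of units of the centre of $\Q[G]$.

The map $\bD\to\bGL_n/\bSL_n$ is a monomorphism by Lemma \ref{stable}. It is an epimorphism of sheaves because $\GL_n(\Lambda)=\Lambda^\times\E_n(\Lambda)$ for semilocal $\Lambda$. So for every torsion free $S$ we have
\[
\Det(\K_1(S[G]))\subset\bD(S)\subset\bD(S\otimes\Q).
\]

Let $R$ be henselian along $p$. We claim that $R[G]^\times\to\bD(R)$ is onto. The fibre over a point of $\bD(R)$ is a torsor under $\bSL_1$, hence smooth and affine over $R$. So it is enough to find a point over $\ov R$.

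Let $\mathbf T\subset\bL$ consist of the matrices $\operatorname{diag}(*,1,\dots,1)$ in each factor, so that $\bL=\bL'\rtimes\mathbf T$. By Lemma \ref{split}, $\bD_{\F_p}=(\bU\rtimes\mathbf T)/\bU'$. The group $\bU'$ is smooth, connected and unipotent by Proposition \ref{torsor}. So its torsors over $\ov R$ are trivial, which proves the claim and the first assertion.

Since $\bD$ is affine, $\bD(S)^\Gamma=\bD(S^\Gamma)$. Therefore
\[
\Det(\K_1(S[G]))^\Gamma\subset\bD(S^\Gamma)=\Det(S^\Gamma[G]^\times).
\]
The opposite inclusion is clear. \qed

\section{Coefficient rings that are not henselian}\label{s5}

\subsection{Maximal orders}

Let $\fD$ be the maximal order of a central division algebra of index $n$ over a finite extension $L$ of $\Q_p$. Recall from \cite[\S14]{Re} that
\[
\fD=\bigoplus\nolimits_{0\le i<n}\cO_{L'}\Pi^i,
\]
where $L'/L$ is unramified of degree $n$ and $\Pi^n=\varpi$ is a uniformizer of $L$. Conjugation by $\Pi$ induces a generator $\sigma$ of $\mathrm{Gal}(L'/L)$. The following is the classical computation of $\SK_1$ of a local division algebra, carried out with coefficients.

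\begin{lemma}\label{division}
Let $A$ be a $p$-adically complete torsion free ring. Every $x\in1+A\otimes_{\Z_p}\Pi\fD$ of reduced norm $1$ is trivial in $\K_1(A\otimes_{\Z_p}\fD)$.
\end{lemma}

\begin{proof}
Choose $\omega\in\cO_{L'}^\times$ whose reduction generates the residue field over $\F_p$. For $a\in A\otimes\cO_{L'}$ and $j\ge1$ we have
\[
[\omega,1+a\Pi^j]\equiv1+\big(\omega\sigma^j(\omega)^{-1}-1\big)a\Pi^j\pmod{\Pi^{j+1}}.
\]
The factor $\omega\sigma^j(\omega)^{-1}-1$ is a unit unless $n\mid j$. By successive approximation we can write $x=y[\omega,z]$, with $z\in1+A\otimes\Pi\fD$ and $y\in1+A\otimes\varpi\cO_{L'}$. Here an error in degree $j$ is absorbed into $y$ if $n\mid j$, and into $z$ otherwise.

The norm of $y$ from $L'$ to $L$ is its reduced norm, which is $1$. The $\langle\sigma\rangle$-module $1+A\otimes\varpi\cO_{L'}$ has a complete filtration whose quotients are induced modules, by the normal basis theorem. So $y=\sigma(v)/v$ for some $v=1+c\varpi$ with $c\in A\otimes\cO_{L'}$. Finally
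\[
v=1+(c\Pi^{n-1})\Pi\qquad\text{and}\qquad\sigma(v)=1+\Pi(c\Pi^{n-1})
\]
have the same class, by \eqref{vas}.
\end{proof}

\subsection{Proof of Theorem \ref{nonhens}(a)}

The functor $\cH_G$ preserves surjections, and $R$ is a quotient of a polynomial ring over $\Z$. So we may assume that $R$ is torsion free. Let $\widehat R$ be its $p$-adic completion. Represent a given element of $\cH_G(\ov R)=\cS(\ov R)$ by $v\in\bU'(\ov R)$, and lift $v$ to $\widehat v\in\bSL_1(\widehat R)$.

Let $\fM$ be a maximal order of $\Q[G]$ containing $\Z[G]$. Then $|G|\fM\subset\Z[G]$, and $\Z_p\otimes\fM$ is a product of rings $\M_t(\fD)$ with $\fD$ as above \cite[17.3, 41.1]{Re}. By Lemma \ref{unip}, the class of $\widehat v$ in $\K_1(\widehat R\otimes_{\Z_p}\fD)$ vanishes modulo $\Pi$. So it is represented by an element of $1+\widehat R\otimes\Pi\fD$, whose reduced norm is $1$. By Lemma \ref{division}, $\widehat v$ is a product of elementary matrices over $\widehat R\otimes\fM$.

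Write $|G|=p^an'$ with $p\nmid n'$. Replace the off-diagonal entry of each of these matrices by an element of $n'R\otimes\fM$ congruent to it modulo $p^{a+1}$. The new product $x\in\E(R\otimes\fM)$ satisfies
\[
x^{\pm1}\equiv1\pmod{n'},\qquad x^{\pm1}\equiv\widehat v^{\,\pm1}\pmod{p^{a+1}}.
\]
Since $p^an'$ kills $(R\otimes\fM)/R[G]$, it follows that $x\in\GL(R[G])$. Clearly $\Det(x)=1$. Also $x$ reduces to $v$, because $p^{a+1}\widehat R\otimes\fM\subset p\widehat R[G]$. \qed

\subsection{Proof of Theorem \ref{nonhens}(b)}

Let $A$ be the coordinate ring of $\bSL_1$. It is a regular domain, and we write $N_0$ for its fraction field. Let $\fa$ be the ideal of the identity section, and let $\xi\in\bSL_1(A)$ be the tautological point. The group $\bSL_1(\Q)$ is Zariski dense in $\bSL_{1,\Q}$ \cite[18.3]{B}.

In the regular local ring $A_0=A_{(p,\fa)}$, choose generators $t_1,\dots,t_d$ of $\fa A_0$ such that $p,t_1,\dots,t_d$ is a regular system of parameters. For $j\ge1$ put
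\[
A_j'=A_0[T_1,\dots,T_d]/(t_i-p^jT_i),\qquad A_j=(1+pA_j')^{-1}A'_j .
\]
The sequence $p,t_1-p^jT_1,\dots,t_d-p^jT_d$ is regular. Permuting it locally shows that $A'_j$ has no $p$-torsion. So $A_j$ is a subring of $N_0$, and $A_j/pA_j=\F_p[T_1,\dots,T_d]$.

These rings have the following property. If $p$ lies in the radical of $R$, and $x\in\bSL_1(R)$ is congruent to $1$ modulo $p^j$, then $x$ is the image of $\xi$ under a homomorphism $A_j\to R$.

\smallskip
$(1)\Rightarrow(2)$. The class of $\xi$ is trivial over $N_0$, and hence over the coordinate ring of a nonempty affine open set $X\subset\bSL_{1,\Q}$. Choose $x_0\in X(\Q)$; its class is trivial as well. Writing $\xi=x_0^{-1}(x_0\xi)$ shows that the class of $\xi$ is trivial over $x_0^{-1}X$. In particular it is trivial over the local ring $\cO=A_\fa=\Q\oplus\fm$ at the identity.

The map $\cO[G]\to\Q[G]$ splits. So by \eqref{vas}, $\xi$ is a finite product of elements
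\[
\big((1+ab)(1+ba)^{-1}\big)^{\pm1},\qquad a\in\cO[G],\quad b\in\fm[G].
\]
Replacing $(a,b)$ by $(p^ta,p^{-t}b)$ for large $t$, we may assume that $a\in(\Z_{(p)}+\fm)[G]$.

An element of $\fm$ has the form $f/(n+f')$, with $f,f'\in\fa$ and $n$ a nonzero integer. It lies in $pA_j$ once $j>v_p(n)$. So for large $j$ every $a$ lies in $A_j[G]$ and every $b$ lies in $pA_j[G]$. Thus $\xi$ is trivial in $\K_1(A_j[G])$.

Now let $p$ lie in the radical of $R$. By Theorem \ref{rigid} for the pair $(R/p^jR,\,pR/p^jR)$, an element of $\ker\rho_R$ is trivial modulo $p^j$. It is therefore represented by some $x\in\bSL_1(R)$ congruent to $1$ modulo $p^j$. This $x$ is an image of $\xi\in\bSL_1(A_j)$, so its class is trivial.

\smallskip
$(2)\Rightarrow(3)$ is clear.

\smallskip
$(3)\Rightarrow(1)$. The localization $R$ of $A_1$ at $pA_1$ is a discrete valuation ring with uniformizer $p$ and fraction field $N_0$. Since $\xi\equiv1$ modulo $p$, its class is trivial over $R$. So it is trivial over $N_0$, and hence over a nonempty affine open set $X\subset\bSL_{1,\Q}$.

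Let $N$ be a field of characteristic zero. By density, each element of $\bSL_1(N)$ is the product of a point of $X(\Q)$ and a point of $X(N)$, so its class is trivial. As $N[G]$ is semilocal, $\bSL_1(N)$ maps onto $\SK_1(N[G])$. \qed

\section{Appendix: Proofs of the corollaries, and complements}

\subsection{Proof of Corollary \ref{explicit}}

The groups $\SK_1(\ov R\otimes k_i)$ vanish, since these rings are commutative and semilocal. By Shapiro's lemma, $H_2(G,\Z_p[G_r])$ is the sum of the groups $H_2(Z_G(g),\Z_p)$ over the $p$-regular classes. An abelian subgroup of $Z_G(g)$ can be enlarged to one containing $g$. So $M_G$ is the sum of the groups $\ov H_2(Z_G(g),\Z)\otimes\Z_p$.

The map $\psi$ permutes the $\ell_j$ summands of the $j$-th orbit cyclically, and $\psi^{\ell_j}$ acts on the summand of $g_j$ as $h_{j*}$. Taking coinvariants gives the formula. \qed

\smallskip
The decomposition printed in \cite[Corollary 1.8]{CPT2} has $1-F$ in place of $1-h_{j*}\otimes F^{\ell_j}$, and needs to be corrected accordingly. For example, let $G=C_n\times P$ with $p\nmid n$ and $P$ a $p$-group, and let $R=W(k)$, where $k$ is a finite field containing the $n$-th roots of unity. Then $R[G]=R[P]^n$. So $\SK_1(R[G])$ consists of $n$ copies of $\ov H_2(P,\Z)$, rather than one copy for each orbit.

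\subsection{Proof of Corollary \ref{radical}}

By Wang's theorem \cite{W}, a central simple algebra of squarefree index has trivial $\SK_1$. The index of a simple factor of $N[G]$ divides a rational Schur index of $G$. So condition (1) of Theorem \ref{nonhens} holds when these indices are squarefree. This includes all $p$-groups, whose Schur indices are at most $2$ \cite{Ro}.

Thus $\rho_R$ is injective in cases (a) and (b), and its image contains $\cH_G(\ov R)$. In case (b) the other summands of $\SK_1(\ov R[G])$ vanish. In case (a) the only other summand is $\SK_1(\ov R)$, and $\SK_1(R)\to\SK_1(\ov R)$ is an isomorphism because $p$ lies in the radical. Moreover $M_G=\ov H_2(G,\Z)$ and $\psi=1$. This proves (a) and (b).

Merkurjev \cite{M} showed that a central simple algebra of index divisible by $4$, over a field of characteristic zero, acquires nontrivial $\SK_1$ over some extension field. So in case (c) condition (1) fails, and hence so does (3). We obtain a discrete valuation ring $R$ with $\SK_1(R[G])\neq1$. The right-hand side of Theorem \ref{main} is trivial for this ring, as $p\nmid|G|$. \qed

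\smallskip
An example for (c) is $G=C_5\rtimes C_{16}$, with $C_{16}$ acting through a quotient of order $4$. Its group algebra has the factor $(\Q(i,\zeta_5)/\Q(i),\sigma,i)$, a cyclic algebra of local index $4$ at the primes above $5$.

\subsection{Comparison with \eqref{cpt}}

Suppose that $R$ satisfies (i)--(iv). Then $\SK_1(\ov R\otimes k_i)=\SK_1(R\otimes_{\Z_p}W(k_i))=1$. The lift of Frobenius defines an $F$-equivariant homomorphism $R\to W(\ov R)$ lifting the identity of $\ov R$. Both rings are torsion free. Modulo $p$ the map is injective, with cokernel $VW(\ov R)/pW(\ov R)$, which is killed by $F$.

So the cokernel $X$ of $R\to W(\ov R)$ is torsion free and satisfies $FX\subset pX$. Hence $\Psi$ is nilpotent on $M_G\otimes X$. The snake lemma now gives
\[
\ov H_2(G,R[G_r])_\Psi=(M_G\otimes_{\Z_p}R)_\Psi\cong\cH_G(\ov R).
\]

\subsection{A local description of $\SK_1$}

\begin{proposition}\label{local}
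Let $R$ be any commutative ring. A class in $\K_1(R[G])$ lies in $\SK_1(R[G])$ if and only if it vanishes over some faithfully flat \'etale $R$-algebra.
\end{proposition}

\begin{proof}
The condition is sufficient, because membership of the closed subscheme $\bSL_n$ can be tested after a faithfully flat extension.

Conversely, $\K_1$ commutes with filtered colimits, so it is enough to show that $\SK_1(R[G])=1$ for strictly henselian local $R$. By Theorem \ref{rigid} we may take $R$ to be a separably closed field. In characteristic zero, $R[G]$ is then a product of matrix algebras over $R$. In positive characteristic the claim follows from Theorem \ref{main} and Lemma \ref{lang}.
\end{proof}

\end{document}
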